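\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,esint}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\tp}{\tilde{\varphi}}
\newcommand{\tP}{\tilde{\Phi}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sharp Moment Conditions for $\Gamma$-Convergence]{Sharp Moment Conditions for the $\Gamma$-Convergence of Diffuse Interface Energies in Stationary Ergodic Media}
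\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine which moment conditions guarantee a sharp interface limit for the Van der Waals-Cahn-Hilliard energy
\[
\F^{\omega}(u)=\int_{\R^d}\Big(\frac12\varphi^{\omega}(x,Du(x))^2+W(u(x))\Big)\,dx
\]
in a stationary ergodic medium. The rescaled energies $\Gamma$-converge almost surely to a deterministic anisotropic perimeter if the integral of $\max_{|e|=1}\varphi^\omega(\cdot,e)^2$ over the unit ball has a finite moment of order $d/(d+1)$. No lower bound on $\varphi^\omega$ is required, and the corresponding weak moment is not sufficient. We also find the sharp range of exponents for general integrands with $p$-growth and unbounded potentials, show that no moment is needed under a finite range of dependence, and characterize compactness in terms of the surface tension.
\end{abstract}

\maketitle

\section{Introduction}

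\subsection{Overview} This paper concerns the sharp interface limit of free energies such as
\begin{equation}\label{E:model}
\F^{\omega}(u)=\int_{\R^d}\Big(\frac12\varphi^{\omega}(x,Du(x))^2+W(u(x))\Big)\,dx.
\end{equation}
The phase field $u$ has values in $[-1,1]$, the potential $W$ vanishes exactly at $\pm1$, and the random Finsler metric $\varphi^\omega$ models a heterogeneous material.

In a homogeneous medium, the large scale limit of \eqref{E:model} is a perimeter functional, by the theorem of Modica and Mortola \cite{MM}. Periodic media were treated by Ansini, Braides, and Chiad\`o Piat \cite{ABC} and by Cristoferi, Fonseca, Hagerty, and Popovici \cite{CFHP}. Morfe \cite[Theorem 1]{Morfe} proved compactness and almost sure $\Gamma$-convergence in stationary ergodic media, assuming that
\begin{equation}\label{E:elliptic}
c|\xi|\le\varphi^\omega(x,\xi)\le C|\xi|
\end{equation}
with deterministic constants. Marziani \cite{Marziani} extended this to general integrands comparable from above and below to $|\xi|^p+W(u)$. More recently, Morfe and Wagner \cite{MW1,MW2} studied heterogeneities much finer than the interface, again with uniformly elliptic coefficients. We know of no earlier homogenization theorem for \eqref{E:model} without uniform bounds.

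We show that the lower bound in \eqref{E:elliptic} is not needed for $\Gamma$-convergence, and that the upper bound can be replaced by
\begin{equation}\label{E:modelmoment}
\E\bigg[\Big(\int_{B_1}\max_{|e|=1}\varphi^\omega(x,e)^2\,dx\Big)^{\frac d{d+1}}\bigg]<\infty.
\end{equation}
This is optimal: if the integral in \eqref{E:modelmoment} is only in weak $L^{d/(d+1)}$, the $\Gamma$-limit need not exist.

It may be surprising that the exponent is smaller than one. For bulk energies with degenerate weights, the works of Neukamm, Sch\"affner, and Schl\"omerkemper \cite{NSS}, Ruf and Ruf \cite{RR}, and Ruf and Zeppieri \cite{RZ} identify the first moment of the weight as the right upper bound. Under \eqref{E:modelmoment}, every deterministic transition profile may have infinite expected energy. A diffuse interface, however, can become thicker where the medium is stiff. To guess the exponent, let $\varphi^2=\Lambda(x)|\xi|^2$ with $\Lambda$ constant on unit cubes. Suppose that each layer of unit thickness in a cube of side $R$ carries an amount $R^d$ of $\Lambda^{d/(d+1)}$. Each layer then carries at most $R^{d+1}$ of $\Lambda$, so a transition spread over the whole cube costs $O(R^d)$ in both terms of \eqref{E:model}. This is the content of a single layer.

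The proofs in \cite{Morfe,Marziani} rely on deterministic boundary conditions, the fundamental estimate, and integral representation theorems. We use none of these. Our boundary conditions are adapted to the medium. They are built from radial cut-off functions that vary only on favorable shells, an idea we take from Bella and Sch\"affner \cite{BS}, at a random Lipschitz length scale like the minimal radius of Gloria, Neukamm, and Otto \cite{GNO}. We then integrate the minimal energy over the position of the interface. This turns a surface problem into a bulk one, much as the coarea formula does in the work of Chambolle and Thouroude \cite{CT} on periodic perimeters. The lower bound comes from inserting a given configuration between two families of nearly optimal interfaces, which is a variant of the classical calibration argument for foliations by minimizers.

\subsection{Assumptions} Let $d\ge2$ and $1<p<\infty$. We are given a probability space $(\Omega,\mathscr B,\PP)$ and a jointly measurable, measure preserving, ergodic action $(\tau_x)_{x\in\R^d}$. A \emph{stationary field} is a function $X^\omega(x)=X_0(\tau_x\omega)$ with $X_0$ measurable. The integrand is $f^\omega(x,u,\xi)=f_0(\tau_x\omega,u,\xi)$, where $f_0:\Omega\times[-1,1]\times\R^d\to[0,\infty)$ is measurable for the product of $\mathscr B$ and the Borel sets. We usually omit $\omega$.

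Throughout, we assume that
\begin{equation}\label{E:A}
f(x,\pm1,0)=0,\qquad \theta(x)W(u)\le f(x,u,\xi)\le\Lambda(x)|\xi|^p+\Theta(x).
\end{equation}
Here $W:[-1,1]\to[0,\infty)$ is continuous and vanishes exactly at $\pm1$. The fields $\theta>0$ and $\Lambda,\Theta\ge0$ are stationary, and $\Lambda,\Theta\in L^1_{\rm loc}(\R^d)$ almost surely. We require no convexity or continuity of $f$.

In addition, we impose one of the following two conditions.
\begin{itemize}
\item[(M)] The random variables $\int_{B_1}\Lambda$ and $\int_{B_1}\Theta$ belong to $L^\gamma(\Omega)$ and $L^\beta(\Omega)$, respectively, where $\gamma,\beta\in(0,\infty]$ satisfy
\begin{equation}\label{E:range}
\frac1\gamma\le1+\frac{(p-1)(1-1/\beta)}{1+(d-1)(1-1/\beta)_+}.
\end{equation}
\item[(F)] The pair $(\Lambda,\Theta)$ has a finite range of dependence: its restrictions to two sets are independent whenever their distance exceeds a fixed constant.
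\end{itemize}
For a bounded potential ($\beta=\infty$), \eqref{E:range} reads $\gamma\ge d/(d+p-1)$, which gives \eqref{E:modelmoment} when $p=2$. For $\beta\le1$, it reads $1/\gamma+(p-1)/\beta\le p$.

\subsection{Main results} For $A\subseteq\R^d$ open and $u\in W^{1,p}(A;[-1,1])$, the rescaled energy is
\[
\F^\omega_\ep(u;A)=\int_A\ep^{-1}f^\omega(\ep^{-1}x,u,\ep Du)\,dx.
\]
The surface tension may vanish in some directions, so the limit has to be defined beyond $BV$. Given a convex, positively one-homogeneous $\tp:\R^d\to[0,\infty)$, let
\[
\K=\{\xi\in\R^d\mid \xi\cdot e\le\tp(e)\text{ for all }e\in\R^d\}.
\]
This compact convex set contains $0$ and has support function $\tp$. If $u=\chi_E:=2\one_E-1$ for a measurable $E\subseteq A$, we put
\begin{equation}\label{E:limit}
\mathscr E(u;A)=\sup\Big\{-\int_E\Div\Psi\,dx\ \Big|\ \Psi\in C^1_c(A;\R^d),\ \Psi(A)\subseteq\K\Big\},
\end{equation}
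and we put $\mathscr E(u;A)=\infty$ for all other $u$. When $u\in BV(A;\{-1,1\})$, this is the anisotropic perimeter $\int_{A\cap\partial^*E}\tp(\nu_E)\,d\mathcal H^{d-1}$, with $\nu_E$ the inner normal.

\begin{theorem}\label{T:main} Assume \eqref{E:A} and either {\rm(M)} or {\rm(F)}. There are a deterministic, convex, positively one-homogeneous $\tp:\R^d\to[0,\infty)$ and a translation invariant event $\hat\Omega$ of probability one such that the following hold for every $\omega\in\hat\Omega$, every bounded Lipschitz open set $A$, and every $u\in L^1(A;[-1,1])$.
\begin{itemize}
\item[(i)] Whenever $u_\ep\in W^{1,p}(A;[-1,1])$ converges to $u$ in $L^1(A)$,
\[\mathscr E(u;A)\le\liminf_{\ep\to0^+}\F^\omega_\ep(u_\ep;A).\]
\item[(ii)] There are $u_\ep\in W^{1,p}(A;[-1,1])$ converging to $u$ in $L^1(A)$ with
\[\limsup_{\ep\to0^+}\F^\omega_\ep(u_\ep;A)\le\mathscr E(u;A).\]
\end{itemize}
\end{theorem}

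Compactness does require some control of the gradient. A qualitative, local condition is enough:
\begin{equation}\label{E:N}
f(x,u,\xi)\ge\lambda(x)|\xi|^p,\quad\lambda>0\text{ stationary},\quad\lambda^{-\frac1{p-1}}\in L^1_{\rm loc}(\R^d)\text{ a.s.}
\end{equation}

\begin{theorem}\label{T:compact} In the setting of Theorem \ref{T:main}, assume also \eqref{E:N}. Then $\hat\Omega$ can be chosen so that, for each $\omega\in\hat\Omega$ and each nonempty bounded Lipschitz open set $A$, the following are equivalent.
\begin{itemize}
\item[(a)] $\tp(e)+\tp(-e)>0$ for every $e\ne0$.
\item[(b)] If $\ep_j\to0$ and $\sup_j\F^\omega_{\ep_j}(u_j;A)<\infty$, then a subsequence of $(u_j)$ converges in $L^1(A)$ to an element of $BV(A;\{-1,1\})$.
\end{itemize}
Both hold if $\lambda$ and $\theta$ are bounded below by positive constants, and also if $(\lambda,\theta)$ has a finite range of dependence.
\end{theorem}

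These two theorems contain \cite[Theorem 1]{Morfe} and apply to the integrands of \cite{Marziani}. They also show that compactness and $\Gamma$-convergence hold for $f=\Lambda|\xi|^p+\Theta W(u)$ in every i.i.d.\ random checkerboard with values in $(0,\infty)^2$, whatever its law. In general, no finite moment of $\lambda^{-1}$ implies (a). Indeed, let $f=\lambda(x_1)|\xi|^p+W(u)$, where $\lambda\in(0,1]$ is i.i.d.\ on unit intervals with essential infimum zero. A transition inside one layer costs $O(\lambda^{1/p})$, so $\tp(\pm e_1)=0$. A similar example appears in \cite{RZ}.

Our last theorem shows that (M) cannot be relaxed at any point of the critical curve.

\begin{theorem}\label{T:sharp} Suppose that equality holds in \eqref{E:range}, and let $W$ be as above. There are locally bounded, jointly stationary and ergodic fields $\Lambda,\Theta\ge1$ with
\[
\PP\big(\sup_{B_1}\Lambda>t\big)\le Ct^{-\gamma},\qquad\PP\big(\sup_{B_1}\Theta>t\big)\le Ct^{-\beta}\qquad(t>1),
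\]
and deterministic sequences $\ep_k,\ep_k'\to0$, such that, for $f=\Lambda|\xi|^p+\Theta W(u)$, $A=(-1,1)^d$, and $u(x)=\sgn x_d$, almost surely
\[
\Gamma\text{-}\limsup_{k\to\infty}\F^\omega_{\ep_k}(u;A)<\Gamma\text{-}\liminf_{k\to\infty}\F^\omega_{\ep'_k}(u;A).
\]
If $\gamma=\infty$, then $\Lambda\equiv1$, and if $\beta=\infty$, then $\Theta\equiv1$.
\end{theorem}

If $(\gamma,\beta)$ violates \eqref{E:range}, then $(t\gamma,t\beta)$ gives equality for some $t>1$, and the corresponding example has finite moments of orders $\gamma$ and $\beta$. Thus \emph{moments of orders $(\gamma,\beta)$ guarantee $\Gamma$-convergence if and only if \eqref{E:range} holds}. Since the two sequences are deterministic, asking only for convergence in probability would not change the answer.

\subsection{Organization of the paper} Section \ref{S:notation} fixes notation. The boundary conditions are constructed in Section \ref{S:profiles}, the only place where (M) and (F) are used. Section \ref{S:tension} defines the surface tension, and Section \ref{S:comparison} establishes the comparison inequality. Theorems \ref{T:main} and \ref{T:compact} are proved in Section \ref{S:gamma}, and Theorem \ref{T:sharp} in Section \ref{S:sharp}. Appendix \ref{A:ergodic} collects what we need from ergodic theory and measure theory.

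\section{Notations}\label{S:notation}

\subsection{Sets and functions} We write $B(x,t)$ for open balls, $B_t=B(0,t)$, and $Q_R=(-R,R)^d$. A \emph{unit cube} is a set $z+[0,1)^d$ with $z\in\Z^d$. Lebesgue measure is $|\cdot|$, and $J_h$ is an even, nonnegative mollifier supported in $B_h$. The constants $c,C>0$ may change from line to line. We discard invariant null subsets of $\Omega$ without comment.

Given a smooth $\psi$, $t>0$, and $N\in\N$, round the values of $\psi$ on $t\Z^d$ down to $tN^{-1}\Z$ and interpolate affinely on the standard (Kuhn) triangulation. Call the result $I_{t,N}\psi$. Its partial derivatives are difference quotients along lattice edges. Hence its gradient takes values in $N^{-1}\Z^d$, and
\begin{equation}\label{E:interp}
\begin{aligned}
\|I_{t,N}\psi-\psi\|_\infty&\le Ct(1+\|D\psi\|_\infty),\\
\|DI_{t,N}\psi-D\psi\|_\infty&\le C(N^{-1}+t\|D^2\psi\|_\infty).
\end{aligned}
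\end{equation}

\subsection{Energy densities} Let $f_\ep[u](x)=\ep^{-1}f(x/\ep,u(x),\ep Du(x))$ and $\F_\ep(u;S)=\int_Sf_\ep[u]$ for measurable $S$. We drop the index when $\ep=1$. Thus $\F_\ep(u;S)=\ep^{d-1}\F(u(\ep\,\cdot);\ep^{-1}S)$. By the locality of weak gradients and \eqref{E:A},
\begin{equation}\label{E:local}
f_\ep[u]=f_\ep[v]\ \text{ a.e.\ on }\{u=v\},\qquad f_\ep[u]=0\ \text{ a.e.\ on }\{|u|=1\}.
\end{equation}

\subsection{Slow families} The parameter $\ep$ tends to zero, possibly along a sequence. A family of functions $(h_\ep)$ is \emph{slow} if it is uniformly bounded, is supported in a fixed bounded set, and satisfies
\[
\int_{B_N}\|h_\ep(\cdot+\ep z)-h_\ep\|_{L^1(\R^d)}\,dz\to0\quad\text{for every }N.
\]
A family of sets is slow if their indicators are. Among uniformly bounded families supported in a fixed bounded set, those that converge in $L^1$ are slow, and slowness is preserved by sums and products.

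\section{Boundary Conditions}\label{S:profiles}

We need a way to smooth out $\chi_E$ whose cost is controlled by an integrable stationary field.

\begin{definition} A system of profiles consists of stationary fields $r>0$ and $g\ge0$ and locally Lipschitz functions $q^\omega_E:\R^d\to[-1,1]$, indexed by the open sets $E\subseteq\R^d$, such that:
\begin{itemize}
\item[(P1)] $q_E^{\tau_z\omega}(x)=q^\omega_{E+z}(x+z)$, and $(\omega,s,x)\mapsto q^\omega_{\{\phi>s\}}(x)$ is measurable for every continuous $\phi$;
\item[(P2)] $q_\emptyset\equiv-1$, $q_{\R^d}\equiv1$, and $q_E(x)$ depends on $E$ only through $E\cap B(x,r(x))$;
\item[(P3)] $f[q_E]\le g$ almost everywhere;
\item[(P4)] $r$ is $1$-Lipschitz and $\E[r(0)(1+g(0))]<\infty$.
\end{itemize}
\end{definition}

If $\phi$ is $K$-Lipschitz, then (P2), (P3), and \eqref{E:local} give
\begin{gather}
q_{\{\phi>s\}}(x)=\sgn(\phi(x)-s)\quad\text{if }|\phi(x)-s|>Kr(x),\label{E:width}\\
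\int_\R f[q_{\{\phi>s\}}]\,ds\le2Krg\quad\text{a.e.}\label{E:cost}
\end{gather}
Moreover, almost surely,
\begin{equation}\label{E:sublinear}
\sup_{B_R}r=o(R)\quad\text{as }R\to\infty.
\end{equation}
Indeed, if $r(x)\ge\delta R$ with $x\in B_R$ and $\delta<1$, then $\fint_{Q_{2R}}r\ge c\delta^{d+1}R$ by the Lipschitz bound. These averages stay bounded by the ergodic theorem.

\begin{prop}\label{P:moment} Under {\rm(M)}, there is a system of profiles.\end{prop}

\begin{proof}
\textbf{Step 1:} profiles from cut-off functions. Suppose that $\rho>0$ is a $\frac1{10}$-Lipschitz stationary field. Suppose also that $\eta_y$, $y\in\R^d$, are jointly measurable Lipschitz functions with $\eta_y^{\tau_z\omega}(x)=\eta^\omega_{y+z}(x+z)$ and
\[
\one_{B(y,\rho(y))}\le\eta_y\le\one_{B(y,2\rho(y))},\qquad|D\eta_y|\le4/\rho(y).
\]
If $|x-y|\le2\rho(y)$, then $|x-y|\le\frac52\rho(x)$ and $|\rho(y)-\rho(x)|\le\frac14\rho(x)$. If $|x-y|\le\frac12\rho(x)$, then $\eta_y(x)=1$. Hence $\int\eta_y(x)\rho(y)^{-d}dy\ge c_0$ for a dimensional constant $c_0>0$. Define
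\[
q_E(x)=2\min\Big\{1,\ c_0^{-1}\int_E\eta_y(x)\rho(y)^{-d}\,dy\Big\}-1.
\]
Then (P1) and (P2) hold with $r=3\rho$. By H\"older's inequality, (P3) holds with
\begin{equation}\label{E:g}
g(x)=\Theta(x)+C\Lambda(x)\int_{\R^d}|D\eta_y(x)|^p\rho(y)^{-d}\,dy.
\end{equation}
It remains to choose $\rho$ and $\eta_y$ so that $\E[\rho(0)(1+g(0))]<\infty$.

\textbf{Step 2:} the case $\beta\le1$. Put
\[
w(x)=\Big(1+\int_{B(x,1)}\Theta\Big)^{\beta-1},\qquad\rho(x)=\inf_y\Big(w(y)+\frac{|x-y|}{10}\Big),
\]
and $\eta_y(x)=\min\{1,(2-|x-y|/\rho(y))_+\}$. We have $\inf_{B(x,10)}w\le\rho(x)\le w(x)\le1$ and $g\le\Theta+C\Lambda\rho^{-p}$. Therefore
\[
\int_{B_{1/2}}\rho g\le\Big(1+\int_{B_{1/2}}\Theta\Big)^\beta+C\Big(\int_{B_1}\Lambda\Big)\Big(1+\int_{B_{12}}\Theta\Big)^{(1-\beta)(p-1)}.
\]
In this case \eqref{E:range} says that $1/\gamma+(1-\beta)(p-1)/\beta\le1$, so the right-hand side has finite expectation by H\"older's inequality.

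\textbf{Step 3:} the length scale when $\beta>1$. Let $\beta'\in[1,\infty)$ be the conjugate exponent of $\beta$, and let $n=d-1+\beta'$. Decreasing $\gamma$, we may assume equality in \eqref{E:range}, that is,
\begin{equation}\label{E:gamma}
n/\gamma=n+p-1.
\end{equation}
In particular, $\gamma<1$. Let $h(x)=(\int_{B(x,1)}\Lambda)^\gamma$, an integrable stationary field. Call a pair $(y,t)$ \emph{heavy} if $t\ge4$ and $\int_{B(y,3t)}h>t^{n+1}$, and set
\[
\rho(x)=4\vee\sup\big\{t-\tfrac1{10}|x-y|\ \big|\ (y,t)\text{ is heavy}\big\}.
\]
The supremum may be restricted to rational pairs, so $\rho$ is measurable. We claim that
\begin{equation}\label{E:rhomoment}
\E[\rho(0)^{\beta'}]\le C(1+\E[h(0)]).
\end{equation}

Define $\rho_T$ in the same way, using only $t\le T$. Apply Vitali's covering lemma to the balls $B(y,3t)$ with $(y,t)$ heavy, $t\le T$, and $|y|\le11T$. We obtain disjoint balls $B(y_i,3t_i)\subseteq B_{14T}$ from this family such that every $B(y,3t)$ in the family meets one with $t_i\ge t/2$. If $x\in B_T$ and $\rho_T(x)>4$, choose a heavy pair with $t\le T$ and $t-\frac1{10}|x-y|>\frac12\rho_T(x)$. Then $|x-y|<10t$, and the corresponding index $i$ satisfies $\rho_T(x)\le4t_i$ and $|x-y_i|\le29t_i$. Since $d+\beta'=n+1$,
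\[
\int_{B_T}\rho_T^{\beta'}\le C|B_T|+C\sum_it_i^{n+1}\le C|B_T|+C\int_{B_{14T}}h.
\]
Take expectations, use the stationarity of $\rho_T$, and let $T\to\infty$ to get \eqref{E:rhomoment}.

Thus $\rho$ is finite and $\frac1{10}$-Lipschitz. No pair $(y,t)$ with $t>\rho(y)$ is heavy, so
\begin{equation}\label{E:light}
\int_{B(y,3\rho(y))}h\le\rho(y)^{n+1}\quad\text{for every }y.
\end{equation}

\textbf{Step 4:} the cut-off functions when $\beta>1$. Fix $y$ and write $\rho=\rho(y)$. Consider the shells $S_k=\{k\le|x-y|<k+1\}$ for integers $k\in[\rho,2\rho-1]$. Their number $N$ lies in $[\rho/2,\rho]$. Tile $\R^d$ by cubes $P$ of diameter $1/2$. Each satisfies $(\int_P\Lambda)^\gamma\le\fint_Ph$ and meets at most two shells. By the sub-additivity of $t\mapsto t^\gamma$ and \eqref{E:light},
\[
\sum_k\Big(\int_{S_k}\Lambda\Big)^\gamma\le C\int_{B(y,3\rho)}h\le C\rho^{n+1}.
\]
Select the $\lceil N/2\rceil$ shells with the smallest values of $\int_{S_k}\Lambda$, breaking ties by the radius. Each of them has $\int_{S_k}\Lambda\le C\rho^{n/\gamma}$. Let $\eta_y$ equal $1$ at $y$, decrease radially with slope $1/\lceil N/2\rceil$ on the selected shells, and have slope zero elsewhere. It meets the requirements of Step 1, and \eqref{E:gamma} gives
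\[
\int\Lambda|D\eta_y|^p\le C\rho^{1-p+n/\gamma}=C\rho^n.
\]

We can now estimate \eqref{E:g}. Recall that $\rho(0)$ and $\rho(y)$ are comparable when $D\eta_y(0)\ne0$. Translating by $-y$ inside the expectation, we find
\begin{align*}
\E\Big[\rho(0)\Lambda(0)\int|D\eta_y(0)|^p\rho(y)^{-d}dy\Big]&\le C\,\E\int\rho(y)^{1-d}\Lambda(0)|D\eta_y(0)|^p\,dy\\
&=C\,\E\Big[\rho(0)^{1-d}\int\Lambda|D\eta_0|^p\Big]\le C\,\E[\rho(0)^{\beta'}].
\end{align*}
Finally, $|B_1|\,\E[\rho(0)\Theta(0)]=\E\int_{B_1}\rho\Theta\le2\E[\rho(0)\int_{B_1}\Theta]$. This is finite by H\"older's inequality and \eqref{E:rhomoment}.
\end{proof}

When the range of dependence is finite, the interface can simply go around the stiff regions.

\begin{prop}\label{P:finite} Under {\rm(F)}, there is a system of profiles.\end{prop}

\begin{proof} Consider the open set $\mathcal B=\{x\mid\int_{B(x,1)}(\Lambda+\Theta)>M\}$. A \emph{chain} from $y$ to $y'$ is a sequence $y=x_0,\dots,x_k=y'$, $k\ge0$, with $x_i\in\mathcal B$ and $|x_i-x_{i-1}|<1$ for $i\ge1$. Let $E^*$ be the set of endpoints of chains starting in $E$, and define
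\begin{gather*}
q_E=2(1-\dist(\cdot,E^*))_+-1,\qquad g=(2^p\Lambda+\Theta)\one_{\R^d\setminus\mathcal B},\\
r(x)=2+\sup\{|y-y'|-|x-y'|\mid\text{there is a chain from }y\text{ to }y'\}.
\end{gather*}
Both $q_E$ and $r$ can be computed from chains of rational points, and (P1) follows. A chain ending in $B(x,1)$ starts in $B(x,r(x))$, which gives (P2). If $x\in\mathcal B$ and $\dist(x,E^*)<1$, then $x\in E^*$. Thus $|q_E|=1$ on $\mathcal B$, which gives (P3).

Call a unit cube bad if it meets $\mathcal B$. This has probability $\delta_M\to0$ as $M\to\infty$. By (F), any $k$ distinct unit cubes are all bad with probability at most $\delta_M^{ck}$. There are at most $3^{dk}$ paths of $k$ distinct, successively touching unit cubes starting at a given one. Hence, for $M$ large, the probability that some chain with $|y-y'|>t$ ends in a given unit cube is at most $C\exp(-t)$. Summing over cubes yields $\PP(r(0)>t)\le C\exp(-t)$. So $r$ is integrable and $1$-Lipschitz. Moreover, $\int_{B_{1/2}}g\le2^pM$, because $B_{1/2}\subseteq B(x,1)$ for any $x\in B_{1/2}\setminus\mathcal B$. Therefore $\E\int_{B_{1/2}}rg\le2^pM\,\E[r(0)+1]<\infty$.
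\end{proof}

From now until the end of Section \ref{S:gamma}, a system of profiles is fixed.

\section{Surface Tension}\label{S:tension}

\subsection{Finite-volume surface tension} For $e\in\R^d$ and $s\in\R$, write $q_{e,s}=q_{\{x\,\mid\,e\cdot x>s\}}$. If $A$ is bounded and open, define
\begin{gather*}
m(e,s,A)=\inf\{\F(v;A)\mid v\in W^{1,p}(A;[-1,1]),\ v-q_{e,s}\in W^{1,p}_0(A)\},\\
\tP(e,A)=\int_\R m(e,s,A)\,ds.
\end{gather*}
Measurability is discussed in Appendix \ref{A:ergodic}. Because of the integration in $s$, the process $\tP$ scales like volume and is stationary in all $d$ directions.

\begin{prop}\label{P:limit} There is a positively one-homogeneous function $\tp$ with $0\le\tp(e)\le C|e|$ such that, for each $e\in\R^d$,
\[
\lim_{R\to\infty}|Q_R|^{-1}\tP(e,Q_R)=\tp(e)
\]
in $L^1(\Omega)$ and on an invariant event of probability one.
\end{prop}

\begin{proof} By (P1) and a shift in $s$, we have $\tP^{\tau_z\omega}(e,A)=\tP^\omega(e,A+z)$. Competitors on disjoint sets can be pasted together, so $\tP(e,\cdot)$ is sub-additive. By \eqref{E:cost}, $0\le\tP(e,A)\le2|e|\int_Arg$. Theorem \ref{T:AK} gives almost sure convergence, and the last bound gives uniform integrability.

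For cubes $Q\subseteq Q'$, extending competitors by $q_{e,s}$ shows that
\[
\tP(e,Q')\le\tP(e,Q)+2|e|\int_{Q'\setminus Q}rg.
\]
Apply this to $Q_{R-|z|}\subseteq z+Q_R\subseteq Q_{R+|z|}$. On the invariant event where $\fint_{Q_R}rg$ converges, the errors are $o(R^d)$. So neither the existence nor the value of the limit is affected by $\tau_z$, and the limit is deterministic by ergodicity. Finally, $\tP(te,A)=t\tP(e,A)$ for $t\ge0$.
\end{proof}

\subsection{Nearly optimal configurations} Fix $e\in\R^d$ and $L\in\N$. Choose competitors $v^\omega_{e,s}$ for $m(e,s,Q_L)$, measurably in $(\omega,s)$, such that
\[
\E\int_\R\F(v_{e,s};Q_L)\,ds\le\E[\tP(e,Q_L)]+1
\]
(see Appendix \ref{A:ergodic}). We take $v_{e,s}=q_{e,s}$ whenever $q_{e,s}$ is identically $1$ or $-1$ on $Q_L$. For $\alpha\in[0,1)$, put
\[
H^\omega_{e,\alpha}=\int_\R f^\omega[v^\omega_{e,s}]\one_{\{|v^\omega_{e,s}|\ge\alpha\}}\,ds,\qquad G^{\omega}_{e,\alpha}(x)=\fint_{x+Q_L}H^{\tau_z\omega}_{e,\alpha}(x-z)\,dz.
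\]
The field $G_{e,\alpha}$ is stationary with mean $\E\fint_{Q_L}H_{e,\alpha}$. Proposition \ref{P:limit}, \eqref{E:local}, and dominated convergence give
\begin{equation}\label{E:G}
\lim_{L\to\infty}\E[G_{e,0}(0)]=\tp(e),\qquad\lim_{\alpha\to1^-}\E[G_{e,\alpha}(0)]=0\ \text{ for each }L.
\end{equation}

Let $\Omega_e$ be an invariant event of probability one on which \eqref{E:sublinear} and the limit in Proposition \ref{P:limit} hold, and on which Lemma \ref{L:average} of the appendix applies to the fields
\[
r,\quad rg,\quad\one_{\{\theta<1/k\}},\quad G_{e,\alpha}\qquad(k,L\in\N,\ \alpha\in\mathbb Q\cap[0,1)).
\]
We will prove Theorem \ref{T:main} with $\hat\Omega=\bigcap_{e\in\mathbb Q^d}\Omega_e$.

\begin{definition} Let $\V\subseteq\R^d$ be finite. A uniformly Lipschitz family $\phi_\ep:\R^d\to\R$ is admissible with slopes in $\V$ if, for all $N,R>0$, the following set has measure tending to zero: the set of $x\in Q_R$ such that $\phi_\ep|_{B(x,N\ep)}$ is not an affine function with gradient in $\V$.
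\end{definition}

The next proposition places a nearly optimal diffuse interface along the level sets of $\phi_\ep$. Here and below, $\iint$ denotes integration over $(y,s)\in[0,1)^d\times\R$.

\begin{prop}\label{P:family} Let $(\phi_\ep)$ be admissible with slopes in $\V$, let $\omega\in\bigcap_{e\in\V}\Omega_e$, and fix $Q=Q_R$ and $\delta>0$. There are $\alpha\in(0,1)$, $\kappa_\ep\to0$, and functions $w=w_{\ep,y,s}\in W^{1,p}(Q;[-1,1])$, measurable in $(y,s)$, such that:
\begin{itemize}
\item[(i)] $w=\sgn(\phi_\ep-s)$ a.e.\ on $Q\cap\{|\phi_\ep-s|>\kappa_\ep\}$;
\item[(ii)] for every slow family of sets $S_\ep\subseteq Q$,
\[\iint\F_\ep(w;S_\ep)\le\int_{S_\ep}\tp(D\phi_\ep)\,dx+\delta+o(1);\]
\item[(iii)] $\iint\F_\ep(w;Q\cap\{|w|\ge\alpha\})\le\delta+o(1)$;
\item[(iv)] if $\phi_\ep(x)=e\cdot x$, then any measurable family $w'$ in $W^{1,p}(Q;[-1,1])$ with the same traces as $w$ satisfies $\iint\F_\ep(w';Q)\ge\tp(e)|Q|-o(1)$.
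\end{itemize}
\end{prop}

\begin{proof} By \eqref{E:G}, we can choose $L$ and then a rational $\alpha$ so that
\[
\E[G_{e,0}(0)]\le\tp(e)+\delta/|Q|\quad(e\in\V),\qquad\sum_{e\in\V}\E[G_{e,\alpha}(0)]\le\delta/|Q|.
\]
Let $K$ be a common Lipschitz constant, and put $\ell=\sqrt dL$ and $\hat\phi=\ep^{-1}\phi_\ep(\ep\,\cdot)$. Tile $\R^d$ by the cells $z+Q_L$ with $z\in2L(y+\Z^d)$. Call a cell \emph{regular} if it lies in $\ep^{-1}Q$ and $\hat\phi$ is affine on $B(z,r(z)+2\ell)$ with gradient $e\in\V$. This ball contains $B(x,r(x))$ for every $x$ in the cell. By (P1) and (P2), on a regular cell,
\[
q^\omega_{\{\hat\phi>s\}}(x)=q^{\tau_z\omega}_{e,s-\hat\phi(z)}(x-z).
\]
Let $\hat w_{y,s}(x)$ equal $v^{\tau_z\omega}_{e,s-\hat\phi(z)}(x-z)$ on each regular cell and $q^\omega_{\{\hat\phi>s\}}(x)$ elsewhere. It differs from $q_{\{\hat\phi>s\}}$ by an element of $W^{1,p}_0(\ep^{-1}Q)$. Set $w_{\ep,y,s}(x)=\hat w_{y,s/\ep}(x/\ep)$.

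In the situation of (iv), scaling gives $\iint\F_\ep(w';Q)\ge\ep^d\tP(e,\ep^{-1}Q)$, and Proposition \ref{P:limit} applies.

If $|\hat\phi(x)-s|>K(r(x)+4\ell)$, then \eqref{E:width} shows that $q_{\{\hat\phi>s\}}$ equals $\sgn(\hat\phi(x)-s)$ on the whole cell containing $x$. The same is then true of $\hat w_{y,s}$. This proves (i) with $\kappa_\ep=\ep K(\sup_{\ep^{-1}Q}r+4\ell)$, which tends to zero by \eqref{E:sublinear}.

Let $X_\ep$ be the set of $x\in Q$ such that, for some $y$, the cell containing $x/\ep$ is not regular. A point $x$ lies outside $X_\ep$ if $r(x/\ep)\le k$, the ball $B(x,(k+4\ell)\ep)$ lies in $Q$, and $\phi_\ep$ is affine there with gradient in $\V$. Hence $\limsup|X_\ep|\le|Q|\,\E[r(0)]/k$ for every $k$, so $|X_\ep|\to0$.

As $y$ varies, the center of the cell containing $x/\ep$ is uniformly distributed in $x/\ep+Q_L$. Thus, for $t\in\{0,\alpha\}$ and a.e.\ $x\in Q\setminus X_\ep$,
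\[
\iint f_\ep[w](x)\one_{\{|w(x)|\ge t\}}=G_{e,t}(x/\ep),\qquad e=D\phi_\ep(x).
\]
On $X_\ep$, the left-hand side is at most $(2Krg+\sum_{e\in\V}G_{e,0})(x/\ep)$ by \eqref{E:cost}. By Lemma \ref{L:average}, its integral over $X_\ep$ tends to zero. The sets $S_\ep\cap\{D\phi_\ep=e\}$ are slow by admissibility. So (ii) and (iii) follow from Lemma \ref{L:average} and the choice of $L$ and $\alpha$.
\end{proof}

\section{A Comparison Inequality}\label{S:comparison}

In this section, $A$ is a bounded Lipschitz open set, and $u_\ep\in W^{1,p}(A;[-1,1])$ is a sequence with bounded energies $\F_\ep(u_\ep;A)$. Put $E_\ep=\{x\in A\mid u_\ep(x)>0\}$. On any of the events $\Omega_e$,
\begin{equation}\label{E:wells}
u_\ep-\chi_{E_\ep}\to0\quad\text{in }L^1(A).
\end{equation}
Indeed, $\int_A\theta(x/\ep)W(u_\ep)\le C\ep$, while $|A\cap\{\theta(\cdot/\ep)<1/k\}|\to|A|\,\PP(\theta(0)<1/k)$ for every $k$. Hence $W(u_\ep)\to0$ in measure.

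We make two further assumptions on the sequence:
\begin{equation}\label{E:sequence}
(E_\ep)\text{ is slow},\qquad f_\ep[u_\ep]\,dx\overset{*}{\rightharpoonup}\mu\ \text{ as Radon measures on }A.
\end{equation}

\begin{prop}\label{P:compare} Assume \eqref{E:sequence}. Let $\psi\in C_c(A)$ be nonnegative, and let $\psi_\ep\to\psi$ uniformly in $\R^d$. Suppose that $e\in\V$, that $e\cdot x+\psi_\ep(x)$ is admissible with slopes in $\V$, and that $\omega\in\bigcap_{e'\in\V}\Omega_{e'}$. Then
\[
\int\psi\,d\mu+\liminf_{\ep\to0}\int_{E_\ep\cap\{\psi>0\}}\big(\tp(e+D\psi_\ep)-\tp(e)\big)\,dx\ge0.
\]
\end{prop}

\begin{proof} Fix $Q=Q_R\supseteq\overline A$, $\delta>0$, and $\sigma>0$ with $|\{\psi=\sigma\}|=0$. Let $a$ and $b$ be the families that Proposition \ref{P:family} associates with $e\cdot x$ and $e\cdot x+\psi_\ep-\sigma$. Taking the larger values, we may use the same $\alpha$ and $\kappa_\ep$ for both. Let $\ep$ be so small that $\|\psi_\ep-\psi\|_\infty+2\kappa_\ep<\sigma$, and put
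\[
P_\ep=\{\psi_\ep-\sigma>2\kappa_\ep\},\qquad P'_\ep=\{\psi_\ep-\sigma\ge-2\kappa_\ep\}.
\]
Both sets lie in $\supp\psi$ and converge in measure to $P=\{\psi>\sigma\}$. By Proposition \ref{P:family}(i), for a.e.\ $x$,
\begin{equation}\label{E:window}
a(x)<b(x)\quad\Longrightarrow\quad e\cdot x-\kappa_\ep\le s\le e\cdot x+\psi_\ep(x)-\sigma+\kappa_\ep.
\end{equation}
This interval has length at most $\psi(x)$ and is empty unless $x\in P'_\ep$.

Define $w=a\vee(u_\ep\wedge b)$ in $A$ and $w=a$ in $Q\setminus A$. By \eqref{E:window}, $w=a$ outside $\supp\psi$. So $w\in W^{1,p}(Q;[-1,1])$ has the same trace as $a$, and
\begin{equation}\label{E:below}
\iint\F_\ep(w;Q)\ge\tp(e)|Q|-o(1).
\end{equation}

To estimate the energy from above, introduce
\[
S_\ep=Q\setminus(P_\ep\cap\{u_\ep\ge\alpha\}),\qquad S'_\ep=P'_\ep\cap\{u_\ep>-\alpha\}.
\]
By \eqref{E:wells}, they differ from $Q\setminus(P\cap E_\ep)$ and $P\cap E_\ep$, respectively, by sets of vanishing measure. In particular, they are slow. By \eqref{E:local}, only points with $|w|<1$ carry energy. At almost every such point, one of three things happens.
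\begin{itemize}
\item[(1)] $w=a$. Then $|e\cdot x-s|\le\kappa_\ep$. If $x\in P_\ep$, this forces $b=1$, and so $a\ge u_\ep$. Thus either $x\in S_\ep$ or $|a|\ge\alpha$.
\item[(2)] $w=b>a$. Then $x\in P'_\ep$ and $b\le u_\ep$. Thus either $x\in S'_\ep$ or $|b|\ge\alpha$.
\item[(3)] $a<w=u_\ep<b$. Then $s$ lies in the interval in \eqref{E:window}.
\end{itemize}
Using \eqref{E:local} and Proposition \ref{P:family}(ii) and (iii), we obtain
\begin{align*}
\iint\F_\ep(w;Q)&\le\tp(e)|Q\setminus(P\cap E_\ep)|+\int_{P\cap E_\ep}\tp(e+D\psi_\ep)\,dx\\
&\quad+\int_A\psi f_\ep[u_\ep]\,dx+4\delta+o(1).
\end{align*}
Compare this with \eqref{E:below} and send $\ep$, $\delta$, and $\sigma$ to zero, in that order.
\end{proof}

\begin{prop}\label{P:convex} The function $\tp$ is convex, and hence Lipschitz.\end{prop}

\begin{proof} Fix $e\in\R^d$, $z\ne0$, and a small $h>0$. Apply Proposition \ref{P:compare} with $A=Q_2$, $u_\ep\equiv1$, and
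\[
\psi_\ep(x)=\psi(x)=\big(\min\{h-|z\cdot x|,\ 1-|x|_\infty\}\big)_+.
\]
It gives the deterministic inequality $\int_{\{\psi>0\}}(\tp(e+D\psi)-\tp(e))\ge0$. The set $\{|z\cdot x|<h\}\cap Q_{1-h}$ has measure at least $ch$, and $D\psi$ equals $z$ on one half of it and $-z$ on the other. The rest of $\{\psi>0\}$ has measure at most $h\,\mathcal H^{d-1}(\partial Q_1\cap\{|z\cdot x|<2h\})=o(h)$. Letting $h\to0$ gives $\tp(e+z)+\tp(e-z)\ge2\tp(e)$. A locally bounded, midpoint convex function is convex.
\end{proof}

Next we linearize Proposition \ref{P:compare}. The test functions are allowed to oscillate, which will matter for compactness.

\begin{prop}\label{P:linear} Let $\omega\in\hat\Omega$ and assume \eqref{E:sequence}. Let $\psi\in C_c(A)$ be nonnegative, and let $\psi_\ep$ be uniformly Lipschitz functions converging to $\psi$ uniformly in $\R^d$. Then, for every $\xi\in\K$,
\begin{equation}\label{E:linear}
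\int\psi\,d\mu+\liminf_{\ep\to0}\int_{E_\ep\cap\{\psi>0\}}\xi\cdot D\psi_\ep\,dx\ge0.
\end{equation}
\end{prop}

\begin{proof} The sets $S_\ep=E_\ep\cap\{\psi>0\}$ are slow. By a diagonal argument, there are $h_\ep\to0$ with $h_\ep/\ep\to\infty$ and $\|J_{h_\ep}*\one_{S_\ep}-\one_{S_\ep}\|_{L^1}\to0$. Replacing $\psi_\ep$ by $J_{h_\ep}*\psi_\ep$ therefore changes the second integral in \eqref{E:linear} by $o(1)$. So we may assume that $\|D^2\psi_\ep\|_\infty\le C/h_\ep$.

Let $t_\ep=\sqrt{\ep h_\ep}$ and $\psi'_\ep=I_{t_\ep,N}\psi_\ep$. By \eqref{E:interp}, $\psi'_\ep\to\psi$ uniformly and $|D\psi'_\ep-D\psi_\ep|\le C/N+o(1)$. Since $t_\ep/\ep\to\infty$, the family $e\cdot x+t\psi'_\ep$ is admissible with rational slopes whenever $e$ and $t>0$ are rational. Apply Proposition \ref{P:compare}, let $N\to\infty$, and use that $\tp$ is Lipschitz. This gives
\[
\int\psi\,d\mu+\liminf_{\ep\to0}\int_{S_\ep}\frac{\tp(e+tD\psi_\ep)-\tp(e)}t\,dx\ge0,
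\]
first for rational $e$ and then for every $e$. If $\tp$ is differentiable at $e$, letting $t\to0$ proves \eqref{E:linear} for $\xi=D\tp(e)$.

The set of $\xi$ satisfying \eqref{E:linear} is closed and convex. The gradients $D\tp(e)$ lie in $\K$ and satisfy $D\tp(e)\cdot e=\tp(e)$ on a dense set of $e$. Hence their closed convex hull has support function $\tp$, and so equals $\K$.
\end{proof}

\section{$\Gamma$-Convergence}\label{S:gamma}

\subsection{The lower and upper bounds} We use the following approximation lemma, whose proof is postponed until after that of the theorem.

\begin{lemma}\label{L:approx} Let $A$ be a bounded Lipschitz open set and $E\subseteq A$ measurable. There are $\phi_h\in C^\infty_c(\R^d;[0,1])$ such that $\phi_h\to\one_E$ in $L^1(A)$ as $h\to0$ and $\limsup_{h\to0}\int_A\tp(D\phi_h)\le\mathscr E(\chi_E;A)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}] The properties of $\tp$ come from Propositions \ref{P:limit} and \ref{P:convex}. Fix $\omega\in\hat\Omega$.

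(i) We may assume that the lower limit is finite. Pass to a sequence that realizes it and along which $f_\ep[u_\ep]\,dx\overset{*}{\rightharpoonup}\mu$. Then $\mu(A)\le\lim\F_\ep(u_\ep;A)$. By \eqref{E:wells}, $u=\chi_E$ for some $E$, and $\one_{E_\ep}\to\one_E$ in $L^1$. Hence \eqref{E:sequence} holds. For $x\in A$ with $\dist(x,\partial A)>h$, take $\psi_\ep=\psi=J_h(x-\cdot)$ in \eqref{E:linear}. The result is
\[
\xi\cdot D(J_h*\one_E)(x)\le(J_h*\mu)(x)\quad\text{for all }\xi\in\K.
\]
If $\Psi$ is as in \eqref{E:limit} and $h$ is small, it follows that
\[
-\int(J_h*\one_E)\Div\Psi=\int\Psi\cdot D(J_h*\one_E)\le\mu(A).
\]
Letting $h\to0$ and maximizing over $\Psi$ gives $\mathscr E(u;A)\le\mu(A)$.

(ii) We may assume that $u=\chi_E$ and $\mathscr E(u;A)<\infty$. Fix $\delta\in(0,\frac14)$. By Lemma \ref{L:approx} and \eqref{E:interp}, there is a compactly supported, piecewise affine $\phi$ with finitely many rational slopes such that
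\[
\|\phi-\one_E\|_{L^1(A)}\le\delta^2,\qquad\int_A\tp(D\phi)\le\mathscr E(u;A)+\delta.
\]
Apply Proposition \ref{P:family} with $\phi_\ep=\phi$, $Q\supseteq A$, and $S_\ep=A$. For each $\ep$, there are $y$ and $s\in(\delta,1-\delta)$ with
\[
\F_\ep(w_{\ep,y,s};A)\le\frac{\mathscr E(u;A)+2\delta+o(1)}{1-2\delta}.
\]
Once $\kappa_\ep<\delta/2$, this function equals $u$ a.e.\ on $A\cap\{|\phi-\one_E|<\delta/2\}$. Hence $\|w_{\ep,y,s}-u\|_{L^1(A)}\le4\delta$. A diagonal argument in $\delta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:approx}] Since $A$ is Lipschitz, there are finitely many nonnegative $\zeta_j\in C^\infty_c(\R^d)$ and vectors $n_j$ with the following properties. First, $\sum\zeta_j\le1$, with equality on $\overline A$. Second, $B(x+hn_j,2h)\subseteq A$ for all $x\in\overline A\cap\supp\zeta_j$ and all small $h$. Put $v_j=(J_h*\one_E)(\cdot+hn_j)$ and $\phi_h=\sum\zeta_jv_j$. Then $\phi_h\to\one_E$ in $L^1(A)$. With $V=\sum\zeta_jDv_j$, we also have
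\[
D\phi_h-V=\sum_j(v_j-\one_E)D\zeta_j\to0\quad\text{in }L^1(A).
\]
Choose a measurable $\xi:A\to\K$ with $\xi\cdot V=\tp(V)$. By Fubini's theorem,
\[
\int_A\tp(V)=-\int_E\Div\Psi,\qquad\Psi(x')=\sum_j\int_A\zeta_j(x)\xi(x)J_h(x+hn_j-x')\,dx.
\]
The field $\Psi$ is smooth and compactly supported in $A$. The weights multiplying $\xi$ have total mass at most $1+Ch$, and $0\in\K$. So $\Psi$ takes values in $(1+Ch)\K$, and $\int_A\tp(V)\le(1+Ch)\mathscr E(\chi_E;A)$.
\end{proof}

\subsection{Compactness} The difficulty is to exclude oscillations at scales between $\ep$ and $1$. Step 2 below does so by an argument in the spirit of Allard's strong constancy lemma \cite{Allard}. It uses Lipschitz truncation (\cite{AF}, \cite[Section 6.6.3]{EG}): for $\phi\in H^1(\R^d)$ and $M>0$, there is a $CM$-Lipschitz function that agrees with $\phi$ outside a set of measure at most $CM^{-2}\|\phi\|_{H^1}^2$.

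\begin{proof}[Proof of Theorem \ref{T:compact}] Let $Y_N(x)=\int_{B(x,N)}\lambda^{-1/(p-1)}$. We shrink $\hat\Omega$ so that Lemma \ref{L:average} also applies to $\one_{\{Y_N>k\}}$ for all $N,k\in\N$. In Steps 1--3, we assume (a) and take a sequence $u_\ep$ with bounded energies. Passing to a subsequence, we may suppose that $f_\ep[u_\ep]\,dx\overset{*}{\rightharpoonup}\mu$ and that $\one_{E_\ep}\overset{*}{\rightharpoonup}v$ in $L^\infty(A)$.

\textbf{Step 1:} $(E_\ep)$ is slow. Fix $N$ and $A'\Subset A$. Let $U=u_\ep(\ep\,\cdot)$ and $H_\ep(x)=\int_{B(x/\ep,N)}\lambda|DU|^p$. Then $\int_{A'}H_\ep\le C_N\ep$ for small $\ep$. By the Poincar\'e and H\"older inequalities,
\[
O_\ep(x):=\fint_{B(x,N\ep)}\fint_{B(x,N\ep)}|u_\ep(x')-u_\ep(x'')|\,dx'dx''\le C_NH_\ep(x)^{\frac1p}Y_N(x/\ep)^{1-\frac1p}.
\]
The measure of $A'\cap\{Y_N(\cdot/\ep)>k\}$ tends to $|A'|\,\PP(Y_N(0)>k)$, which is small for large $k$. As $O_\ep\le2$, we get $O_\ep\to0$ in $L^1(A')$. For $A''\Subset A'$, Fubini's theorem bounds $\int_{B_{N/2}}\|u_\ep(\cdot+\ep z)-u_\ep\|_{L^1(A'')}dz$ by $C_N\int_{A'}O_\ep$. Since $N$, $A'$, and $A''$ are arbitrary, $u_\ep\one_A$ is slow. By \eqref{E:wells}, so is $(E_\ep)$.

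\textbf{Step 2:} strong convergence. Condition (a) says that $\K$ has positive width in every direction, so it has nonempty interior. Fix an open cube $P\Subset A$. We claim that
\begin{equation}\label{E:orth}
\int_{E_\ep\cap P}D\phi_\ep\,dx\to0
\end{equation}
whenever $\phi_\ep$ is bounded in $H^1(\R^d)$ and tends to zero in $L^2(\R^d)$.

First consider instead uniformly Lipschitz functions $\phi_\ep$ tending to zero uniformly. Apply Proposition \ref{P:linear} with $\psi=t\dist(\cdot,\R^d\setminus P)$ and $\psi_\ep=\psi\pm\phi_\ep$, and let $t\to0$. This gives $\xi\cdot\int_{E_\ep\cap P}D\phi_\ep\to0$ for all $\xi\in\K$, and \eqref{E:orth} follows because $\K$ spans $\R^d$. For $\phi_\ep$ as in the claim, take its Lipschitz truncation and then truncate the values at $\pm\|\phi_\ep\|_{L^2}^{1/2}$. The resulting $\phi'_\ep$ is covered by the first case. It equals $\phi_\ep$ outside a set of measure at most $CM^{-2}+o(1)$, so $\|D\phi_\ep-D\phi'_\ep\|_{L^1}\le C/M+o(1)$. Letting $M\to\infty$ proves the claim.

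Now let $z_\ep$ be the Newtonian potential with $\Delta z_\ep=(\one_{E_\ep}-v)\one_P$. Then $z_\ep\rightharpoonup0$ in $H^2_{\rm loc}(\R^d)$. Apply \eqref{E:orth} to $\zeta\partial_jz_\ep$, where $\zeta\in C^\infty_c(\R^d)$ equals $1$ on $P$, and sum the $j$-th components. We find
\[
0=\lim_{\ep\to0}\int_{E_\ep\cap P}(\one_{E_\ep}-v)=\int_Pv(1-v).
\]
Thus $v=\one_E$ for some $E\subseteq A$. Consequently $\one_{E_\ep}\to\one_E$ and $u_\ep\to\chi_E$ in $L^1(A)$.

\textbf{Step 3:} the limit is in $BV$. Theorem \ref{T:main}(i) gives $\mathscr E(\chi_E;A)<\infty$. If $B(\xi_0,c)\subseteq\K$, then $\tp(e)\ge\xi_0\cdot e+c|e|$. The functions of Lemma \ref{L:approx} therefore satisfy
\[
c\int_A|D\phi_h|\le\int_A\tp(D\phi_h)+|\xi_0|\,\mathcal H^{d-1}(\partial A).
\]
The right-hand side stays bounded as $h\to0$, which proves (b).

\textbf{Step 4:} (b) implies (a). Suppose that $\tp(e)=\tp(-e)=0$ with $e\ne0$. The functions $\sgn\sin(j\,e\cdot x)$ have zero limiting energy and no subsequence converging in $L^1(A)$. By Theorem \ref{T:main}(ii), they lie within distance $1/j$ of functions $u_j$ with $\F_{\ep_j}(u_j;A)\le1/j$ and $\ep_j\le1/j$. So (b) fails.

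\textbf{Step 5:} sufficient conditions. Let $H$ be a primitive of $W^{1-1/p}$. If $\lambda,\theta\ge c>0$, Young's inequality gives $f_\ep[u]\ge c'|D(H\circ u)|$. Applied to a recovery sequence for a half-space, this shows that $\tp(e)>0$ for $e\ne0$.

Now let $(\lambda,\theta)$ have a finite range of dependence. Given a unit vector $e$, rotate coordinates so that $e=e_1$. For an edge $zz'$ of $\Z^d$, let $P$ be the union of the two corresponding unit cubes. Call the edge \emph{open} if
\[
\int_P\lambda^{-\frac1{p-1}}\le M\quad\text{and}\quad|P\cap\{\theta<1/M\}|\le\tfrac14.
\]
Write $U_z$ for the mean of a function $U$ on $z+[0,1)^d$. If the edge is open and $U_zU_{z'}\le0$, then
\begin{equation}\label{E:edge}
\F(U;P)\ge c(M)>0.
\end{equation}
To see this, note that $U$ has mean zero on some cube $P'\subseteq P$ of side one. If $\int_{P'}|U|\ge\frac18$, use the Poincar\'e and H\"older inequalities. Otherwise, $|U|\le\frac12$ and $\theta\ge1/M$ on at least half of $P'$, and we use \eqref{E:A}.

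We need two facts from percolation theory. A finitely dependent edge process with density close enough to one dominates Bernoulli percolation with parameter $3/4$ \cite{LSS}. In the latter model on $\Z^2$, the square $[-n,n]^2$ has at least $cn$ edge-disjoint open left-right crossings, except with exponentially small probability \cite[Lemma 11.22]{Grimmett}. Fix $M$ large and apply these facts to the lattice planes parallel to $e_1$ and $e_2$. By the Borel-Cantelli lemma, almost surely, for large $n$, there are at least $cn^{d-1}$ edge-disjoint open paths crossing $[-n,n]^d$ in the direction $e_1$.

Let $u_\ep$ be a recovery sequence for $\sgn x_1$ in $Q_2$, and let $U=u_{1/n}(\cdot/n)$. Only $o(n^d)$ of the means $U_z$ have the wrong sign. A path along which $U_z$ keeps a strict sign contains at least $n$ such vertices, and each vertex lies on at most $2d$ paths. So all but $o(n^{d-1})$ of the paths contain an edge to which \eqref{E:edge} applies. It follows that $\liminf_n\F_{1/n}(u_{1/n};Q_2)>0$, and hence $\tp(e)>0$.
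\end{proof}

\section{Sharpness of the Moment Condition}\label{S:sharp}

In this section, equality holds in \eqref{E:range}. The building block of the example is a thin tube that is expensive to cross. Given $\ell$, we write $Z=[0,\ell)^{d-1}\times\R$ and $Z_t=(0,\ell)^{d-1}\times(t,t+\ell)$.

\begin{lemma}\label{L:tube} There is a sequence of pairs $(T,\ell)$, with $\ell\ge1$ a power of two and $T/\ell^{d-1}\to\infty$, and for each pair there are functions $a,b\ge0$ with the following properties. The constants $c,C$ do not depend on the pair.
\begin{itemize}
\item[(i)] $a$ and $b$ vanish outside $Z$, are constant on unit cubes, and are $\ell$-periodic in $x_d$.
\item[(ii)] $a\le T^{1/\gamma}$ and $b\le T^{1/\beta}$. Moreover, $\int_{Z_0}a^\gamma\le C\ell T$ if $\gamma<\infty$, and $\int_{Z_0}b^\beta\le C\ell T$ if $\beta<\infty$.
\item[(iii)] Let $V=(0,\ell)^{d-1}\times(-R,R)$ and $|t|,|t'|\le R-2\ell$. If $U\in W^{1,p}(V;[-1,1])$ satisfies $\fint_{Z_t}U\ge\frac12$ and $\fint_{Z_{t'}}U\le-\frac12$, then
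\[\int_V\big(a|DU|^p+bW(U)\big)\ge cT.\]
\end{itemize}
\end{lemma}

We prove the lemma at the end of the section. The medium will consist of sparser and sparser arrays of tubes, alternating with sparser and sparser slabs that cut through all the earlier tubes. Barlow, Burdzy, and Tim\'ar \cite{BBT} used a similar superposition of periodic structures at widely separated scales for the random conductance model.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
\textbf{Step 1:} the medium. Let $\Omega$ be the inverse limit of the tori $\R^d/2^m\Z^d$, with Haar measure. The group $\R^d$ has dense image in $\Omega$, so it acts ergodically by translation. A $2^m\Z^d$-periodic function or set becomes stationary when shifted by the $m$-th coordinate of $\omega$. All periodic objects below are shifted in this way.

Put $C_1=2^{d-1}(2^p+\max W)$, and fix $M$ with $2^{-d}cM>2C_1$, where $c$ is the constant in Lemma \ref{L:tube}(iii). Starting from $T_0=R_0=1$, make the following choices for $k=1,2,\dots$
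\begin{itemize}
\item[(1)] Take a pair $(T_k,\ell_k)$ from Lemma \ref{L:tube} with $T_k>T_{k-1}$, and a power of two $L_k\ge\ell_k$ with $T_k/M\le L_k^{d-1}<2^{d-1}T_k/M$. Repeat the tube with period $L_k$ in the first $d-1$ coordinates to obtain fields $a_k,b_k$. Going far enough along the sequence of pairs ensures that
\begin{equation}\label{E:rare}
\PP(Q_{R_{k-1}}\text{ meets a tube of level }k)\le\Big(\frac{2R_{k-1}+\ell_k}{L_k}\Big)^{d-1}\le\frac{2^{-k}}{T_{k-1}}.
\end{equation}
\item[(2)] Take a multiple $R'_k$ of $4L_k$ with $R'_k\ge kL_k^{d+p}$.
\item[(3)] Take a power of two $P_k\ge2^k(2R'_k+1)$. Let $\Sigma_k=\{x_d\in[0,1]+P_k\Z\}$ and $R_k=2^kP_k$. Then $Q_{R'_k}$ meets $\Sigma_k$ with probability at most $2^{-k}$.
\end{itemize}
With $O_k=\R^d\setminus\bigcup_{j\ge k}\Sigma_j$, define
\[
\Lambda=1\vee\sup_k(a_k\one_{O_k}),\qquad\Theta=1\vee\sup_k(b_k\one_{O_k}).
\]
By the Borel-Cantelli lemma, almost surely, for all large $k$,
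\begin{equation}\label{E:BC}
Q_{R_k}\text{ meets no tube of level }j>k,\qquad Q_{R'_k}\subseteq O_k.
\end{equation}
In particular, $\Lambda$ and $\Theta$ are locally bounded.

\textbf{Step 2:} the tails. If $\gamma=\infty$, then $a_k\le1$ and $\Lambda\equiv1$. Otherwise, fix $t\ge1$ and let $k$ be the first index with $T_k>t$. For $j<k$, we have $a_j^\gamma\le t$. Lemma \ref{L:tube}(ii) gives $\E[a_k(0)^\gamma]\le CT_k/L_k^{d-1}\le CM$. Since $a_k$ is constant on the cubes of a unit grid, $\PP(\sup_{B_1}a_k^\gamma>t)\le CM/t$. By \eqref{E:rare}, $B_1$ meets a tube of level $j>k$ with probability at most $2^{-j}/t$. Altogether, $\PP(\sup_{B_1}\Lambda^\gamma>t)\le C/t$. The argument for $\Theta$ is the same.

\textbf{Step 3:} the scales $\ep_k=1/R_k$. By \eqref{E:BC}, $\Lambda=\Theta=1$ on $\Sigma_k\cap Q_{R_k}$. One of the slabs of $\Sigma_k$ lies within distance $P_k=o(R_k)$ of the origin. Interpolating linearly from $-1$ to $1$ across it costs at most $C_1R_k^{d-1}$ in $Q_{R_k}$. After rescaling, this shows that $\Gamma\text{-}\limsup_k\F_{\ep_k}(u;A)\le C_1$.

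\textbf{Step 4:} the scales $\ep'_k=1/R'_k$. We show that $\Gamma\text{-}\liminf_k\F_{\ep'_k}(u;A)\ge2C_1$. Write $R=R'_k$ and $L=L_k$. If the claim is false, then along a subsequence there are functions $U$ with
\[
\F(U;Q_R)\le2C_1R^{d-1},\qquad\int_{Q_R}|U-\sgn x_d|=o(R^d).
\]
A \emph{column} is the product of $(-R,R)$ with a period cell, of side $L$, containing the cross-section of one tube of level $k$. The cube $Q_R$ contains at least $(R/L)^{d-1}$ disjoint columns. For large $k$, at least $\frac12(R/L)^{d-1}$ of them have energy at most $8C_1L^{d-1}$ and satisfy $\int|U-\sgn x_d|\le RL^{d-1}/100$.

Fix such a column, and divide its part in $\{0<x_d<R/2\}$ into $R/(2L)$ cubes of side $L$. The mean of $U$ is below $\frac34$ on at most $R/(25L)$ of them. So one of the cubes has mean at least $\frac34$ and energy at most $32C_1L^d/R$. Since $\Lambda\ge1$, the Poincar\'e inequality bounds the $L^p$ distance of $U$ from its mean on this cube by $C(L^{d+p}/R)^{1/p}\le Ck^{-1/p}$. For large $k$, the mean of $U$ is therefore at least $\frac12$ on a segment $Z_t$ of the tube inside this cube. In the same way, it is at most $-\frac12$ on a segment in $\{-R/2<x_d<0\}$.

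By \eqref{E:BC}, $\Lambda\ge a_k$ and $\Theta\ge b_k$ in $Q_R$. Lemma \ref{L:tube}(iii) shows that the column has energy at least $cT_k$. Summing over the columns,
\[
\F(U;Q_R)\ge\tfrac12(R/L)^{d-1}cT_k\ge2^{-d}cMR^{d-1}>2C_1R^{d-1},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:tube}]
\textbf{Step 1:} the case $\beta\le1$. Take $\ell=1$, $a=T^{1/\gamma}\one_Z$, and $b=T^{1/\beta}\one_Z$. Then (i) and (ii) are clear. Let $H$ be a primitive of $W^{1-1/p}$. Since $1/\gamma+(p-1)/\beta=p$, Young's inequality gives $a|DU|^p+bW(U)\ge T|\partial_d(H\circ U)|$ in $Z$. Under the hypotheses of (iii), $U(x)-U(x+(t'-t)e_d)\ge\frac12$ on a subset of $Z_t$ of measure at least $\frac14$. As $H$ is continuous and strictly increasing, integrating along vertical segments proves (iii).

\textbf{Step 2:} the weights when $\beta>1$. Let $n=d-1+\beta'$, so that \eqref{E:gamma} holds. Take $\ell=2^N$ and $T=\ell^n$. For $0\le j\le N$, let $S_j$ be the union of the unit cubes $z+[0,1)^d\subseteq Z$ such that at least $d-1$ coordinates of $z$ are divisible by $2^j$. This is a thickening of the lines of the grid $2^j\Z^d$. Define
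\[
a_*=\max_{0\le j\le N}2^{(N-j)/2}\,2^{j(d+p-1)}\one_{S_j},\qquad a=\ell^{\beta'-1}a_*,\qquad b=\ell^{\beta'-1}\one_Z.
\]
Property (i) is clear. We have $a\le\ell^{n+p-1}=T^{1/\gamma}$. In $Z$, $b^\beta=\ell^{\beta'}=T/\ell^{d-1}$ if $\beta<\infty$, and $b=1$ otherwise. The set $S_j$ occupies a fraction at most $d\,2^{-j(d-1)}$ of $Z_0$, and $\gamma(d+p-1)\ge d$. Therefore
\[
\int_{Z_0}a^\gamma\le d\,\ell T\sum_{j=0}^N2^{(N-j)(d-1+\frac\gamma2-\gamma(d+p-1))}\le d\,\ell T\sum_{j=0}^N2^{-(N-j)/2}\le C\ell T.
\]
This proves (ii).

\textbf{Step 3:} a Poincar\'e inequality independent of $\ell$. Let $P=(0,\ell)^{d-1}\times(0,2\ell)$, and let $U_z$ be the mean of $U$ on $z+[0,1)^d$. We claim that
\begin{equation}\label{E:poincare}
\int_P|U-U_0|^p\le C\int_Pa_*|DU|^p.
\end{equation}
For each $z$ indexing a unit cube of $P$, put $\pi_jz=2^j\lfloor2^{-j}z\rfloor$, coordinate by coordinate. Then $\pi_0z=z$ and $\pi_{N+1}z=0$. Changing one coordinate at a time joins $\pi_jz$ to $\pi_{j+1}z$ by a path of at most $d2^j$ steps between adjacent unit cubes of $S_j$ in $P$. This path stays in the dyadic cube of side $2^{j+1}$ containing $z$, so each step is used by at most $2^{(j+1)d}$ points $z$. For adjacent unit cubes, $|U_z-U_{z'}|^p$ is bounded by $C\int|DU|^p$ over their union. Hence
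\[
\sum_z|U_{\pi_jz}-U_{\pi_{j+1}z}|^p\le C2^{j(p-1)}2^{jd}\int_{P\cap S_j}|DU|^p\le C2^{-(N-j)/2}\int_Pa_*|DU|^p.
\]
Summing over $j$ with Minkowski's inequality bounds $\sum_z|U_z-U_0|^p$ by the right-hand side of \eqref{E:poincare}. Since $a_*\ge1$ in $Z$, the Poincar\'e inequality on unit cubes completes the proof of \eqref{E:poincare}.

Under the hypotheses of (iii), $U$ has mean zero on $Z_s$ for some $s$ between $t$ and $t'$. This cube lies in a translate $P'\subseteq V$ of $P$ by a multiple of $\ell e_d$. So \eqref{E:poincare} gives $\int_{Z_s}|U|^p\le C\int_{P'}a_*|DU|^p$. Since $|v|^p+W(v)\ge c$ for $v\in[-1,1]$, we conclude that
\[
\int_V\big(a|DU|^p+bW(U)\big)\ge c\,\ell^{\beta'-1}\int_{Z_s}\big(|U|^p+W(U)\big)\ge c\,\ell^{\beta'-1+d}=cT.\qedhere
\]
\end{proof}

\appendix

\section{Ergodic Theory and Measurability}\label{A:ergodic}

\subsection{Averaging against slow functions} Wiener's ergodic theorem \cite[Chapter 6]{Krengel} states that the averages of an integrable stationary field over $Q_R$ or $B_R$ converge to its mean, almost surely and in $L^1(\Omega)$. For a nonnegative field, the event on which this happens is translation invariant.

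\begin{lemma}\label{L:average} Let $X\ge0$ be an integrable stationary field. On an invariant event of probability one, every slow family $(h_\ep)$ satisfies
\[
\int\big(X(x/\ep)-\E[X(0)]\big)h_\ep(x)\,dx\to0.
\]
\end{lemma}

\begin{proof} For $k,N\in\N$, let $X_k=X\wedge k$ and $X_{k,N}(x)=\fint_{B(x,N)}X_k$. We work on the event where the averages over $Q_R$ of all the fields $X-X_k$ and $|X_{k,N}-\E[X(0)]|$ converge to their means. Moving the average from $X_k$ onto $h_\ep$ and using slowness, we see that $\int(X_k-X_{k,N})(x/\ep)h_\ep\,dx\to0$. Hence the upper limit of the absolute value of the integral in the statement is at most
\[
C\,\E[X(0)-X_k(0)]+C\,\E\big|X_{k,N}(0)-\E[X(0)]\big|.
\]
This tends to zero as first $N\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Sub-additive ergodic theorem} We use the theorem of Akcoglu and Krengel \cite{AK} in the following form; see \cite[Theorem 4.3]{LM} or \cite[Section 2]{RZ}.

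\begin{theorem}\label{T:AK} Let $\nu^\omega(A)\ge0$ be random variables indexed by the bounded Lipschitz open sets, with $\nu^{\tau_z\omega}(A)=\nu^\omega(A+z)$ and $\E[\nu(A)]\le C|A|$. Suppose that $\nu(A)\le\sum_i\nu(A_i)$ whenever finitely many disjoint sets $A_i\subseteq A$ cover $A$ up to a null set. Then $|Q_R|^{-1}\nu(Q_R)$ converges almost surely as $R\to\infty$.
\end{theorem}

\subsection{Measurability} Let $X$ be a complete $\sigma$-finite measure space and $Y$ a Polish space. The projection onto $X$ of a product measurable subset of $X\times Y$ is measurable, and the subset admits a measurable selection over that projection \cite[Theorems III.22 and III.23]{CV}. We take $X$ to be the completion of $(\Omega\times\R,\PP\otimes ds)$ and $Y=W^{1,p}_0(A)$.

Upper limits of averages over small balls give representatives of $v(x)$ and $Dv(x)$ that are jointly Borel in $(v,x)\in Y\times A$. By (P1) and Tonelli's theorem, the constraint $|q^\omega_{e,s}+v|\le1$ and the energy $\F^\omega(q^\omega_{e,s}+v;A)$ are jointly measurable in $(\omega,s,v)$. Hence $m(e,s,A)$ is measurable on $X$, and, by the same argument, measurable in $s$ for every fixed $\omega$. Thus $\tP(e,A)$ is defined everywhere and is measurable for the completion of $\mathscr B$.

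We can also select a competitor $v^\omega_{e,s}$ with energy at most $m(e,s,A)+\frac12\exp(-|s|)$. After replacing it by $q^\omega_{e,s}$ on a null set of pairs $(\omega,s)$, it is measurable for the product of $\mathscr B$ and the Borel sets, as required in Section \ref{S:tension}.

\end{document}
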